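\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Non-liftable Calabi--Yau spaces by counting divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cynk and Sch\"utt on
non-liftable three-dimensional Calabi--Yau spaces. Their examples
have Euler number greater than twice the Picard number, and this
alone excludes a lifting to characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

The first Calabi--Yau threefolds without a lifting to characteristic
zero were found by Hirokado \cite{Hirokado} and Schr\"oer
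\cite{Schroeer} in characteristics $2$ and $3$. A projective example
in characteristic $5$ has appeared only recently \cite{BCCO}. Many
more characteristics occur if one admits algebraic spaces. Schoen
\cite{Schoen2} and Cynk and van Straten \cite{CvS} obtained such
spaces from fiber products of semistable elliptic surfaces. By
allowing an additive fiber, Cynk and Sch\"utt proved the following
result.

\begin{thm}[{\cite[Thm.~1]{CS}}]\label{thm}
Let $p$ be a prime less than $100$ other than $53$ and $83$, or one of
the primes
\begin{gather*}
107,\ 113,\ 127,\ 137,\ 139,\ 151,\ 199,\ 281,\ 337,\ 373,\ 431,\ 619,\ 631,\\
757,\ 1061,\ 1163,\ 1187,\ 2347,\ 4001,\ 4993,\ 6481,\ 6529,\ 521201.
\end{gather*}
Then some three-dimensional Calabi--Yau space over $\bar\F_p$ does not
lift to characteristic zero.
\end{thm}

The displayed numbers are the nodal primes above $100$ from the tables
in Sections~4 and~6 of \cite{CS}. The proof given there applies a
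deformation-theoretic criterion from \cite{CvS}. For each example this
requires a rigid Calabi--Yau space over a number field with a
prescribed nodal reduction. In many cases that space has to be
extracted from one of four auxiliary families of elliptic surfaces
with five singular fibers.

The purpose of this note is to prove Theorem~\ref{thm} without
deformation theory, rigid models or auxiliary families. We keep the
examples of \cite{CS} and study them directly in characteristic $p$.
The Euler number and Picard number of a liftable Calabi--Yau space
satisfy $e\le 2\rho$ (Section~\ref{s:prel}). If $N$ is the number of
components of the singular fibers of one of the examples, then
\[
e=2N+4,\qquad \rho\le N+1
\]
(Section~\ref{s:fiber}). Hence there is no lifting.
Section~\ref{s:surfaces} gives equations for the elliptic surfaces
involved, and Section~\ref{s:proof} collects the primes.

The ideas behind this argument have several sources. The closest is
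\cite{Schoen2}, where Schoen shows by $\ell$-adic methods that $b_3=0$
for the resolved fiber product of two non-isogenous semistable
surfaces that are singular over the same four points. Our
Lemma~\ref{lem:isog} adapts his use of modular curves in
\cite[Prop.~6.1]{Schoen2}. The inequality $e\le2\rho$ is a variant of
the usual obstruction $b_3=0$, used in \cite{Hirokado,Schroeer} and,
for products with additive fibers, in \cite{HIS,BCCO}. It is stated as
a Chern number inequality in \cite[\S7]{Joshi}. The form used here
needs only an upper bound for $\rho$, so we never compute a Betti
number of the examples. The count of $e$ and $\rho$ follows
\cite{Schoen}, and over $\mathbb C$ it is also the first step in
\cite{CS}. Our observation is that this step, carried out in
characteristic $p$ and combined with a test for isogeny, already gives
the theorem.

\section{Liftings and small resolutions}
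\label{s:prel}

Let $k$ be an algebraically closed field of characteristic $p>0$. A
\emph{Calabi--Yau space} is a smooth, proper, connected algebraic
space $X$ of dimension three over $k$ with $\omega_X\cong\OO_X$ and
$H^1(\OO_X)=H^2(\OO_X)=0$. As in \cite{CvS}, liftings are taken among
algebraic spaces. We say that $X$ \emph{lifts to characteristic zero}
if, possibly after enlarging $k$, it is the special fiber of a proper
flat algebraic space over a complete discrete valuation ring $R$ of
characteristic zero with residue field $k$. Any ramification is
allowed. A lifting over an arbitrary noetherian local domain of
characteristic zero gives one of this kind by base change.

We write $e$ for the $\ell$-adic Euler number with compact supports
($\ell\ne p$), and $\rho$ for the rank of the Picard group.

\begin{lem}\label{lem:ineq}
Let $\mathcal X$ be a proper flat algebraic space over such a ring
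$R$. If its special fiber $X$ is a Calabi--Yau space, then
$e(X)\le2\rho(X)$.
\end{lem}

\begin{proof}
The space $\mathcal X$ is smooth over $R$. Let $Z$ be its geometric
generic fiber. By semicontinuity, $h^0(\OO_Z)=1$ and
$h^1(\OO_Z)=h^2(\OO_Z)=0$. Since $\chi(\OO_Z)=\chi(\OO_X)=0$, we get
$h^3(\OO_Z)=1$.

By the Lefschetz principle we may treat $Z$ as a Moishezon manifold
\cite[\S7]{Artin}. Hodge decomposition and Hodge symmetry hold for
such manifolds \cite[\S5]{DGMS}. Thus $b_1(Z)=0$ and $b_3(Z)\ge2$, so
that
\[
e(Z)=2+2b_2(Z)-b_3(Z)\le 2b_2(Z).
\]
As $H^2(\OO_Z)=0$, the exponential sequence and GAGA provide $b_2(Z)$
line bundles on $Z$ with linearly independent Chern classes. After a
finite extension of $R$ they are defined on the generic fiber. They
then extend to $\mathcal X$, because $\mathcal X$ is regular.

By smooth and proper base change, the restriction maps
\[
H^i(X,\Q_\ell)\longleftarrow H^i(\mathcal X,\Q_\ell)
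\longrightarrow H^i(Z,\Q_\ell)
\]
are isomorphisms. (Smooth base change is \'etale local on
$\mathcal X$; for proper base change for algebraic spaces see
\cite{Stacks}.) Hence $e(X)=e(Z)$, and our line bundles have
independent Chern classes on $X$. This gives $\rho(X)\ge b_2(Z)$.
\end{proof}

All singularities that we meet can be resolved by one well-known
construction (cf.~\cite{KK}).

\begin{lem}\label{lem:res}
Let $W$ be a projective threefold over $k$ whose singular points are
\'etale locally of the form
\begin{equation}\label{eq:sing}
uv=l_1l_2\cdots l_n,\qquad n\ge2,
\end{equation}
where the $l_i$ are pairwise non-proportional linear forms in two
further variables. There is a proper morphism $\pi:X\to W$ from a
smooth algebraic space which is an isomorphism over the smooth locus,
has one-dimensional fibers over the singular points, and satisfies
$R\pi_*\OO_X=\OO_W$. Each point \eqref{eq:sing} contributes $n-1$ to
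$e(X)-e(W)$.
\end{lem}

\begin{proof}
On the hypersurface \eqref{eq:sing}, blow up the divisor $u=l_1=0$.
This replaces the origin by $\PP$ and changes nothing else. The chart
$l_1=uw$ has equation $v=w\,l_2\cdots l_n$ and is smooth. The chart
$u=u'l_1$ has equation $u'v=l_2\cdots l_n$. Thus $n-1$ such steps
resolve the singularity, and each raises $e$ by one. Locally each step
is a birational map from a closed subscheme of $V\times\PP$ to a
normal variety $V$. So the direct image of the structure sheaf is
$\OO_V$, and the higher direct images vanish.

For a singular point $w\in W$, choose an affine \'etale neighborhood
$V\to W$ which is also \'etale over \eqref{eq:sing}. Shrink $V$ so
that it has one point over $w$ and no other singular point. Pull back
the resolution to get $\tilde V\to V$. Apart from the diagonal, the
equivalence relation $V\times_WV$ lies over $W\setminus\{w\}$. Hence
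it lifts to an \'etale equivalence relation on $\tilde V$, and the
quotient glues to $W\setminus\{w\}$. Doing this for every $w$ gives
$X$. The properties of $\pi$ can be checked \'etale locally on $W$.
\end{proof}

\section{Fiber products with four singular fibers}
\label{s:fiber}

From now on $p\ge5$. Let $\lambda\in k\setminus\{0,1\}$. By a surface
with \emph{data} $(\lambda;a,b,c)$ we mean a relatively minimal
rational elliptic surface $Y\to\PP$ with section and with exactly four
singular fibers: fibers of types $I_a,I_b,I_c$ over $0,1,\lambda$, and
a fiber of type $II$ or $III$ over $\infty$. Since $e(Y)=12$, we have
$a+b+c=10$ for type $II$ and $a+b+c=9$ for type $III$.

\subsection{Assumption}\label{ass}
The surfaces $Y$ and $Y'$ have data $(\lambda;a,b,c)$ and
$(\lambda;a',b',c')$, with the same $\lambda$ and the same fiber type
over $\infty$, and
\[
(a,b,c)\ne(a',b',c').
\]
If the fibers over $\infty$ have type $III$, then $abc$ is odd.

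\medskip

Let $E,E'$ be the generic fibers of $Y,Y'$. They are elliptic curves
over $K=k(\PP)$.

\begin{lem}\label{lem:isog}
We have $\Hom_K(E,E')=0$.
\end{lem}

\begin{proof}
The invariant $j$ of $E$ has poles of orders $a,b,c$ at $0,1,\lambda$
and no other poles, and likewise for the invariant $j'$ of $E'$. Hence
$j\ne j'$, while $\deg j=\deg j'$ equals $10$ for type $II$ and $9$
for type $III$. Suppose that $\varphi:E\to E'$ is an isogeny of least
degree.

Assume that a prime $\ell\ne p$ divides $\deg\varphi$. By minimality,
$E[\ell]\cap\ker\varphi$ is a $K$-subgroup of order $\ell$. So $j$
factors through the modular curve $X_0(\ell)$. In characteristic
$p\ne\ell$ this curve is smooth and irreducible, and its map to the
$j$-line has degree $\ell+1$ and a pole of order $\ell$ \cite{DR}.
Therefore
\[
\ell+1\mid\deg j\qquad\text{and}\qquad \ell\mid abc.
\]
The first condition forces $\ell=2$ and type $III$. The second then
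contradicts Assumption~\ref{ass}.

Thus $\deg\varphi$ is a power of $p$. Over $\bar K$, an isogeny of
degree $p$ is a Frobenius map or the dual of one, up to isomorphism.
Hence $j'=j^{p^r}$ or $j=(j')^{p^r}$ for some $r\ge0$. Comparing
degrees gives $r=0$, contrary to $j\ne j'$.
\end{proof}

\subsection{The Calabi--Yau space}
Let $W=Y\times_{\PP}Y'$. This is the preimage in $Y\times Y'$ of the
diagonal of $\PP\times\PP$. A fiber of a rational elliptic surface is
anticanonical, so $W$ is an anticanonical divisor and
$\omega_W\cong\OO_W$. We have $H^i(\OO_{Y\times Y'})=0$ for $i>0$.
Serre duality and the sequence
\[
0\longrightarrow\omega_{Y\times Y'}\longrightarrow\OO_{Y\times Y'}
\longrightarrow\OO_W\longrightarrow0
\]
then give $H^0(\OO_W)=k$ and $H^1(\OO_W)=H^2(\OO_W)=0$.

A point of $W$ is singular only if both of its coordinates are
singular points of their fibers. These are then two nodes, two cusps
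or two tacnodes; put $n=2,3,4$ accordingly. As $p\ge5$, we can
complete the square and extract roots of units \'etale locally. This
writes a local parameter of the base as $y^2+x^n$ on $Y$ and as
$y'^2+x'^n$ on $Y'$. So $W$ has the local equation
\[
(y-y')(y+y')=x'^n-x^n,
\]
which has the form \eqref{eq:sing}.

Let $X\to W$ be the resolution from Lemma~\ref{lem:res}. It contracts
no divisor, so $\omega_X\cong\OO_X$. Moreover
$H^i(\OO_X)=H^i(\OO_W)$ for all $i$. Thus $X$ is a Calabi--Yau space.
Let $N$ be the total number of irreducible components of the four
singular fibers of $W\to\PP$.

\subsection{The Euler number}
Over $U=\PP\setminus\{0,1,\lambda,\infty\}$ the fibers of $X$ are
products of elliptic curves, and the monodromy is tame because
$p\ge5$. By the Grothendieck--Ogg--Shafarevich formula
\cite[V.2.12]{Milne}, the Euler number of this part of $X$ is $e(U)$
times that of a fiber, hence zero. Lemma~\ref{lem:res} gives the
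contributions of the remaining fibers:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}
\hline
W_s&e(W_s)&e(X_s)&\text{components}\\\hline
I_m\times I_{m'}&mm'&mm'+mm'&mm'\\
II\times II&4&4+2&1\\
III\times III&9&9+3&4\\\hline
\end{array}
\]
Thus $e(X_s)$ is twice the number of components for $s=0,1,\lambda$,
and it is four more than twice that number for $s=\infty$. Adding up,
\begin{equation}\label{eq:e}
e(X)=2N+4.
\end{equation}

\subsection{The Picard number}
The smooth locus $W^\circ$ of $W$ is the complement of finitely many
curves in $X$, so $\Pic X=\Pic W^\circ$. Consider the restriction to
the generic fiber,
\[
\Pic W^\circ\longrightarrow\Pic(E\times_KE')
\cong\Pic E\oplus\Pic E'\oplus\Hom_K(E,E').
\]
Its kernel is generated by components of fibers. All fibers are
linearly equivalent, and the smooth ones are irreducible. So the $N$
components of the four singular fibers generate the kernel, and they
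satisfy three independent relations. The kernel therefore has rank at
most $N-3$.

The surface $Y$ has Picard number $10$, and its four singular fibers
have $11$ components in total. By the Shioda--Tate formula
\cite[Cor.~5.3]{Shioda}, $E(K)$ has rank $10-2-(11-4)=1$. Hence
$\Pic E\cong\mathbb Z\oplus E(K)$ has rank $2$, and so has $\Pic E'$.
With Lemma~\ref{lem:isog} we obtain
\begin{equation}\label{eq:rho}
\rho(X)\le (N-3)+2+2=N+1.
\end{equation}

\begin{prop}\label{prop}
Under Assumption~\ref{ass}, the Calabi--Yau space $X$ does not lift to
characteristic zero.
\end{prop}

\begin{proof}
By \eqref{eq:e} and \eqref{eq:rho} we have $e(X)>2\rho(X)$. The same
holds over every algebraically closed extension of $k$, since the
assumption and the construction are preserved by extension of the
ground field. Now apply Lemma~\ref{lem:ineq}.
\end{proof}

\section{Rational elliptic surfaces with one fiber of type $II$ or $III$}
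\label{s:surfaces}

We need seven surfaces from Herfurtner's list \cite{Herfurtner}. To
see that they exist in characteristic $p$, we write them all in the
form
\begin{equation}\label{eq:W}
y^2=x^3+t\,q(x)+t^2r(x)^2
\end{equation}
with $q$ quadratic and $r$ linear. Table~\ref{tab:surf} lists $q$, $r$
and the discriminant $D(t)$ of the cubic on the right. Up to a change
of coordinates, the equations of $S_1,S_2,S_5,S_6$ occur in \cite{CS}.
The symbols $\alpha$ and $\omega$ denote arbitrary roots in $k$ of
\[
P(z)=81z^2-34z+81\qquad\text{and}\qquad Q(z)=128z^2+87z+128,
\]
respectively. The last column shows which characteristic $p\ge5$, if
any, we exclude.

\begin{table}[ht]
\footnotesize
\[
\renewcommand{\arraystretch}{1.4}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
&q&r&D&(\lambda;a,b,c)&\text{type}&p\ne\\\hline
S_1&(x-1)(3x-1)&x-1&-t^2(3t^2+14t+27)&(\alpha;8,1,1)&II&\\
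S_2&(x-1)(6x-8)&x-1&-t^2(3t+8)^2(4t+27)&(\frac{32}{81};7,2,1)&II&7\\
S_3&15x^2+10x-1&2x+10&-t^2(12t+1)^4(4t+27)&(\frac1{81};5,4,1)&II&5\\
S_4&10x^2-90x+216&x-5&-t^2(4t+27)^3(t+8)^2&(\frac{27}{32};5,3,2)&II&5\\\hline
S_5&2x(x-1)&x-1&t^3(4t^2+13t+32)&(\omega;7,1,1)&III&7\\
S_6&x(3x-1)&x&t^3(t+1)^2(t+4)&(\frac14;6,2,1)&III&\\
S_7&2x(3x+1)&x+3&-t^3(4t+1)^3(3t+32)&(\frac3{128};5,3,1)&III&5\\\hline
\end{array}
\]
\caption{The seven surfaces}
\label{tab:surf}
\end{table}

\begin{lem}\label{lem:surf}
In every characteristic $p\ge5$ that is not excluded in
Table~\ref{tab:surf}, equation \eqref{eq:W} defines a surface with the
stated data and additive fiber, for a suitable coordinate on $\PP$.
\end{lem}

\begin{proof}
The coefficients of \eqref{eq:W} have degree at most two in $t$, so
the elliptic surface is rational. We read off its fibers by Tate's
algorithm \cite{Tate}. At $t=0$ the cubic is cuspidal and $D$ vanishes
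to order $2$ or $3$, which gives type $II$ or $III$. Substituting
$(t^2x,t^3y)$ for $(x,y)$ shows that the cubic at $t=\infty$ is
$y^2=x^3+r_1^2x^2$, where $r_1\neq0$ is the leading coefficient of $r$.
It is nodal, so this fiber has type $I_a$ with $a=12-\deg D$.

In the allowed characteristics $D$ has exactly two distinct non-zero
roots $t_1,t_2$, taken in the order of the factors. (The two quadratic
factors have discriminants $-2^7$ and $-7^3$, and their roots may be
taken in either order.) A simple root gives a fiber of type $I_1$. At
the multiple roots the right-hand side of \eqref{eq:W} is as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll@{\qquad}ll}
S_2,\ t=-\frac83:&(x-4)^2(x-\frac89),&
S_3,\ t=-\frac1{12}:&(x-1)^2(x+\frac79),\\
S_4,\ t=-\frac{27}4:&(x-9)^2(x-\frac{63}{16}),&
S_4,\ t=-8:&(x-4)^2(x-8),\\
S_6,\ t=-1:&(x-1)^2x,&
S_7,\ t=-\frac14:&(x-1)^2(x+\frac9{16}).
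\end{array}
\]
The double and the simple root differ by $\frac{28}9$, $\frac{16}9$,
$\frac{81}{16}$, $4$, $1$ and $\frac{25}{16}$, respectively. So these
cubics are nodal, and a root of multiplicity $m$ gives type $I_m$.

Finally, the coordinate $z=t_1/t$ sends $\infty,t_1,t_2,0$ to
$0,1,\lambda,\infty$, where $\lambda=t_1/t_2$ is the value in the
table.
\end{proof}

Replacing the coordinate $z$ by $1-z$ or by $z/\lambda$ changes the
data $(\lambda;a,b,c)$ into
\begin{equation}\label{eq:twist}
(1-\lambda;\,b,a,c)\qquad\text{or}\qquad(1/\lambda;\,a,c,b),
\end{equation}
respectively. The additive fiber stays over $\infty$.

\section{Proof of Theorem~\ref{thm}}
\label{s:proof}

For $p=2,3$ we quote, as is done in \cite{CS}, the existence of
projective Calabi--Yau threefolds with no lifting to characteristic
zero \cite{Hirokado,Schroeer}.

For $p\ge5$ we use the pairs in Table~\ref{tab:pairs}, all of which
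are taken from \cite{CS}. Each entry arises from Table~\ref{tab:surf}
by repeated use of \eqref{eq:twist}. In every pair the two surfaces
have the same additive fiber and different triples. In the pairs of
type $III$ the triple of $Y$ is $(5,3,1)$ or $(7,1,1)$, so $abc$ is
odd. Hence Assumption~\ref{ass} holds as soon as both surfaces exist
over $k=\bar\F_p$ and $\lambda=\lambda'$ in $k$.

\begin{table}[ht]
\footnotesize
\[
\renewcommand{\arraystretch}{1.4}
\setlength{\arraycolsep}{3pt}
\begin{array}[t]{|c|c|c|}
\hline
Y&Y'&p\\\hline
(\frac5{32};3,5,2)&(\frac{32}5;3,2,5)&37\\
&(-\frac{27}5;2,3,5)&7,\ 127\\
&(-\frac5{27};2,5,3)&59\\
&(\frac1{81};5,4,1)&373\\
&(\frac{80}{81};4,5,1)&431\\
&(\frac{81}{80};4,1,5)&137\\
&(81;5,1,4)&13,\ 199\\
&(\frac{32}{81};7,2,1)&619\\
&(\frac{49}{81};2,7,1)&1163\\
&(\frac{81}{49};2,1,7)&2347\\
&(-\frac{32}{49};1,2,7)&47\\\hline
(\frac1{81};5,4,1)&(\frac{80}{81};4,5,1)&79\\
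&(-\frac1{80};1,4,5)&7,\ 23\\
&(-80;1,5,4)&6481\\
&(81;5,1,4)&41\\
&(\frac{32}{81};7,2,1)&31\\
&(-\frac{32}{49};1,2,7)&19,\ 139\\
&(-\frac{49}{32};1,7,2)&4001\\
&(\frac{81}{32};7,1,2)&6529\\\hline
\end{array}
\quad
\begin{array}[t]{|c|c|c|}
\hline
Y&Y'&p\\\hline
(\frac{32}{81};7,2,1)&(\frac{49}{81};2,7,1)&17\\
&(\frac{81}{49};2,1,7)&4993\\
&(-\frac{32}{49};1,2,7)&5,\ 13\\
&(\frac{81}{32};7,1,2)&113\\\hline
(\alpha;8,1,1)&(\frac{32}5;3,2,5)&67,\ 1187\\
&(\frac{32}{27};5,2,3)&43,\ 97\\
&(-80;1,5,4)&521201\\
&(\frac{32}{81};7,2,1)&73,\ 89\\
&(-\frac{49}{32};1,7,2)&11,\ 107,\ 281\\
&(1-\alpha;1,8,1)&337\\\hline\hline
(\frac3{128};5,3,1)&(\frac14;6,2,1)&29\\
&(\frac{125}{128};3,5,1)&61\\\hline
(\omega;7,1,1)&(\frac14;6,2,1)&631\\
&(\frac34;2,6,1)&1061\\
&(\frac3{128};5,3,1)&11,\ 757\\
&(\frac{125}{128};3,5,1)&71,\ 151\\\hline
\end{array}
\]
\caption{Data $(\lambda;a,b,c)$ of $Y$ and $(\lambda';a',b',c')$ of
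$Y'$, and characteristics in which $\lambda=\lambda'$. The last six
pairs have type $III$.}
\label{tab:pairs}
\end{table}

If $\lambda$ and $\lambda'$ are rational numbers, the listed primes
divide the numerator of $\lambda-\lambda'$. For instance,
$\frac5{32}+\frac{27}5=\frac{7\cdot127}{160}$. In the other rows we can
choose the root $\alpha$ or $\omega$ so that $\lambda=\lambda'$,
because
\begin{align*}
P(\tfrac{32}5)&=\tfrac{67\cdot1187}{25},&
P(\tfrac{32}{27})&=\tfrac{43\cdot97}{27},&
P(-80)&=521201,\\
P(\tfrac{32}{81})&=\tfrac{73\cdot89}{81},&
P(-\tfrac{49}{32})&=\tfrac{11\cdot107\cdot281}{1024},&
P(\tfrac12)&=\tfrac{337}4,\\
Q(\tfrac14)&=\tfrac{631}4,&
Q(\tfrac34)&=\tfrac{1061}4,&
Q(\tfrac3{128})&=\tfrac{11\cdot757}{64},\\
Q(\tfrac{125}{128})&=\tfrac{71\cdot151}{32}.
\end{align*}
Here the value $P(\frac12)$ accounts for the equation
$\alpha=1-\alpha$.

By Lemma~\ref{lem:surf}, all the surfaces exist for $p>7$. The row for
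$p=5$ involves only $S_2$, and the rows for $p=7$ involve only $S_3$
and $S_4$, so these surfaces exist as well. Proposition~\ref{prop} now
gives a non-liftable Calabi--Yau space for each prime in
Table~\ref{tab:pairs}. These are exactly the primes $p\ge5$ in
Theorem~\ref{thm}.\qed

\begin{rem}
Over $\mathbb C$, the formula for $h^{1,2}$ in \cite[\S3]{CS} would
give the value $-1$ for two non-isogenous surfaces as in
Assumption~\ref{ass}. This shows that no such pair of surfaces exists
in characteristic zero. Lemma~\ref{lem:ineq} turns the same count into
a statement about the threefold, with no need to show that the
fibration or the product structure lifts.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Artin}
M.~Artin, \emph{Algebraization of formal moduli II. Existence of
modifications}, Ann. of Math. (2) \textbf{91} (1970), 88--135.

\bibitem{BCCO}
D.~Burek, T.~Chmiel, S.~Cynk, M.~Oczko, \emph{A projective Calabi--Yau
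threefold in characteristic 5 non-liftable to characteristic 0},
preprint (2026), arXiv:2611.15943.

\bibitem{CS}
S.~Cynk, M.~Sch\"utt, \emph{Non-liftable Calabi--Yau spaces}, Ark.
Mat. \textbf{50} (2012), 23--40; arXiv:0910.2349.

\bibitem{CvS}
S.~Cynk, D.~van Straten, \emph{Small resolutions and non-liftable
Calabi--Yau threefolds}, Manuscripta Math. \textbf{130} (2009),
233--249.

\bibitem{DGMS}
P.~Deligne, P.~Griffiths, J.~Morgan, D.~Sullivan, \emph{Real homotopy
theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975),
245--274.

\bibitem{DR}
P.~Deligne, M.~Rapoport, \emph{Les sch\'emas de modules de courbes
elliptiques}, in: Modular functions of one variable II, Lecture Notes
in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem{Herfurtner}
S.~Herfurtner, \emph{Elliptic surfaces with four singular fibres},
Math. Ann. \textbf{291} (1991), 319--342.

\bibitem{Hirokado}
M.~Hirokado, \emph{A non-liftable Calabi--Yau threefold in
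characteristic 3}, Tohoku Math. J. (2) \textbf{51} (1999), 479--487.

\bibitem{HIS}
M.~Hirokado, H.~Ito, N.~Saito, \emph{Calabi--Yau threefolds arising
from fiber products of rational quasi-elliptic surfaces, I}, Ark. Mat.
\textbf{45} (2007), 279--296.

\bibitem{Joshi}
K.~Joshi, \emph{Crystalline aspects of geography of low dimensional
varieties I: Numerology}, arXiv:1403.6402.

\bibitem{KK}
G.~Kapustka, M.~Kapustka, \emph{Fiber products of elliptic surfaces
with section and associated Kummer fibrations}, Internat. J. Math.
\textbf{20} (2009), 401--426.

\bibitem{Milne}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press,
1980.

\bibitem{Schoen}
C.~Schoen, \emph{On fiber products of rational elliptic surfaces with
section}, Math. Z. \textbf{197} (1988), 177--199.

\bibitem{Schoen2}
C.~Schoen, \emph{Desingularized fiber products of semi-stable elliptic
surfaces with vanishing third Betti number}, Compos. Math.
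\textbf{145} (2009), 89--111.

\bibitem{Schroeer}
S.~Schr\"oer, \emph{Some Calabi--Yau threefolds with obstructed
deformations over the Witt vectors}, Compos. Math. \textbf{140}
(2004), 1579--1592.

\bibitem{Shioda}
T.~Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ.
St. Pauli \textbf{39} (1990), 211--240.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, chapter ``More
on Cohomology of Spaces''.

\bibitem{Tate}
J.~Tate, \emph{Algorithm for determining the type of a singular fiber
in an elliptic pencil}, in: Modular functions of one variable IV,
Lecture Notes in Math. \textbf{476}, Springer, 1975, 33--52.

\end{thebibliography}

\end{document}
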